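\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The Speed and Threshold of the Biased Perfect Matching\\ and Hamilton Cycle Games, to Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that there is a constant $C$ such that, for large $n$ and every bias $b\le \frac{n}{\ln n+C}$, Maker wins the perfect matching game on $K_n$ in $\frac n2+Cb$ turns and the Hamilton cycle game in $n+Cb$ turns. Both the range of $b$ and the numbers of turns are best possible up to the value of $C$. In particular, the threshold bias of each game is $\frac{n}{\ln n}-\Theta\big(\frac{n}{\ln^2 n}\big)$.
\end{abstract}

\section{Introduction}

In each turn of a Maker-Breaker game on $K_n$ with bias $b$, Breaker claims $b$ unclaimed edges and then Maker claims one. In the perfect matching game, where $n$ is even, Maker's aim is to own a perfect matching. In the Hamilton cycle game it is to own a Hamilton cycle. The \emph{threshold bias} of a game is the largest $b$ for which she can achieve her aim.

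Chv\'atal and Erd\H os~\cite{CE78} showed that Breaker can isolate a vertex once $b\ge(1+\epsilon)\frac n{\ln n}$. Gebauer and Szab\'o~\cite{GS09} proved that Maker can build a spanning tree for $b$ up to $\frac n{\ln n}-(1+o(1))\frac{n\ln\ln n}{\ln^2n}$. Krivelevich~\cite{Kri11} proved that she can build a Hamilton cycle in $14n$ turns for $b$ up to $(1-o(1))\frac n{\ln n}$.

Mikala\v cki and Stojakovi\'c~\cite{MS18} studied how long these games last. They showed that Maker gets a perfect matching in $\frac n2+O(b\ln b)$ turns if $2\le b\le\frac{\delta n}{\ln n}$, for a small constant $\delta$. For much smaller $b$ they obtained a Hamilton cycle in $n+O(b^2\ln b)$ or $n+O(b^2\ln^5n)$ turns, depending on the range. They also showed that Breaker can make the two games last $\frac n2+\frac b4$ and $n+\frac b2$ turns, and asked whether the true excess is linear in $b$.

Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone~\cite{B20a} proved that $\frac n2+o(n)$ turns suffice for a perfect matching when $b\le\frac n{\ln n}-\omega\big(\frac{n}{\ln^{5/4}n}\big)$. In~\cite{B20b} they proved that $n+O\big(\frac n{\sqrt{\ln n}}\big)$ turns suffice for a Hamilton cycle when $b\le \frac n{\ln n}-\frac{C'n}{\ln^{3/2}n}$, for a constant $C'$ (see also~\cite{B23}). The latter is the best lower bound we know of for the threshold of either game. We improve both the bias and the speed, and answer the question of~\cite{MS18} for both games.

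\begin{theorem}\label{main}
There is a constant $C$ such that, if $n$ is sufficiently large and $1\le b\le\frac n{\ln n+C}$, then Maker can win the perfect matching game in $\frac n2+Cb$ turns and the Hamilton cycle game in $n+Cb$ turns.
\end{theorem}

The next theorem shows that $C$ cannot be replaced by $0$ in the range of $b$. Here $\gamma=0.577\ldots$ is Euler's constant.

\begin{theorem}\label{breaker}
Let $r\in\{1,2\}$ and $\epsilon>0$. If $n$ is sufficiently large and $b\ge\frac n{\ln n+\gamma+r-1-\epsilon}$, then Breaker can keep the degree of some vertex in Maker's graph below $r$.
\end{theorem}

Thus the perfect matching, Hamilton cycle and spanning tree games all have threshold bias $\frac n{\ln n}-\Theta\big(\frac n{\ln^2n}\big)$. For Hamilton cycles this is larger than the value $\frac n{\ln n+\ln\ln n+O(1)}$ suggested by random play~\cite{KS83}. We do not determine the constant in the second term, nor the speed of the games in the window of width $O(n/\ln^2n)$ between the two theorems.

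Section~\ref{sketch} outlines Maker's strategy, and Section~\ref{details} contains the proofs.

We end with some conventions. We write $d(v)$ for the current degree of $v$ in Breaker's graph, and call an edge \emph{available} if Breaker does not own it. Extra edges never hurt Maker, so we allow her to pass, and she does so when asked to claim an edge she already owns. Constants in $O(\cdot)$ are absolute; in particular they do not depend on $C$, which is chosen last.

\section{A Proof Sketch}\label{sketch}

We treat both games at once, with $r=1$ for perfect matchings and $r=2$ for Hamilton cycles. Maker maintains a \emph{frame} $F$: a spanning acyclic subgraph of her graph with maximum degree at most $r$. A vertex $v$ holds $r-d_F(v)$ \emph{slots}. Slots at $u$ and $v$ are \emph{compatible} if $uv$ is available and $u,v$ lie in different components of $F$. Maker has two basic moves.

\begin{itemize}
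\item To \emph{join} compatible slots at $u$ and $v$, she claims $uv$ and adds it to $F$. Both slots disappear.
\item To \emph{shift} a slot at $v$, she picks an available edge $vx\notin F$ with $d_F(x)=r$, claims it, and puts it into $F$ in place of an edge $xx'$. If $r=1$ then $x'$ is the partner of $x$. If $r=2$ she orients all paths of $F$, the one containing $v$ away from $v$, and $x'$ is the predecessor of $x$. The slot moves from the \emph{source} $v$ to $x'$.
\end{itemize}
Both moves leave $F$ a frame, and in a shift the map $x\mapsto x'$ is injective.

Maker must never let Breaker claim nearly all the edges at a vertex holding a slot. Section~\ref{guard} defines what it means for her to play \emph{safely}. This is a greedy rule in the manner of~\cite{GS09}, and it can protect $O(b)$ slots at a time.

As in~\cite{B20a,B20b}, there are two stages. In the second, Maker builds an expander on $O(b)$ vertices and attaches each remaining slot to it by one edge. She finishes with P\'osa rotations~\cite{Pos76}, following~\cite{Kri11} and restricting the pivots as in~\cite{B20b}. Vertices that fail to expand are simply treated as further slots, which is why so small an expander suffices.

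\begin{lemma}\label{stage2}
Suppose Maker has played safely for at most $n+O(b)$ turns and her frame has $O(b)$ slots. Then she has a random strategy that wins in $O(b)$ further turns with probability at least $\frac12$.
\end{lemma}

The first stage decides the bias. An edge between two vertices with slots counts twice for Breaker, so Maker can keep up only by serving two endangered vertices per move. This needs an available edge between them, and Breaker may have prepared a dense graph on the vertices he attacks.

Maker therefore lets slots sleep until they are woken into a queue, and joins pairs from the queue. Half of the wakings are greedy, which controls the degrees. The other half are random, which keeps Breaker's graph on the sleeping vertices sparse, so the queue never grows beyond $O(b)$. Using randomness to reduce to a small set of active objects is an idea from work on cup games~\cite{BFK19}. For smaller $b$ a deterministic strategy suffices. Like the one in~\cite{MS18}, it controls Breaker's degrees among the unfinished vertices.

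\begin{lemma}\label{stage1}
Maker has a random strategy with which, with probability $1-o(1)$, she plays safely and reaches a frame with $O(b)$ slots in $\frac{rn}2+O(b)$ turns.
\end{lemma}

By the two lemmas, against any fixed strategy of Breaker, Maker wins in $\frac{rn}2+O(b)$ turns with positive probability. So Breaker has no strategy that prevents such a win. The game is finite and has perfect information, so Maker has a deterministic strategy that guarantees it. This proves Theorem~\ref{main}.

\section{The Details}\label{details}

In Sections~\ref{guard}--\ref{s2} we consider only the first $2n$ turns, so $\sum_vd(v)\le4nb$. We call the bias \emph{large} if $b\ge n/\ln^2n$ and \emph{small} otherwise. Put $\tau=\lceil b\ln(n/b)\rceil$ if it is large and $\tau=\lfloor n/4\rfloor$ if it is small. In both cases $\tau\le n/4$ and $\tau/b\to\infty$.

\subsection{Safe play}\label{guard}

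\begin{lemma}\label{shift}
Let $v$ hold a slot and let $f=n-1-d(v)\ge100b$. Suppose at most $f/4$ vertices $x$ with $vx$ available have $d_F(x)<r$, and let $Y$ be a set of at most $f/10$ vertices. Then Maker can shift the slot so that $x,x'\notin Y$ and $d(x')\le n/10$. If $d(v)\le n/2$, she can also ensure that $d(x')\le20b$.
\end{lemma}

\begin{proof}
There are at least $f-\frac f4-1-\frac{2f}{10}\ge\frac f2$ choices of $x$ with $x,x'\notin Y$, and they give distinct vertices $x'$. One of these has $d(x')\le8nb/f$.
\end{proof}

Each vertex has a \emph{load} $\ell(v)$, and a slot has the load of its vertex. The \emph{normal} load is $(d(v)-\tau)_+$, where $y_+=\max(y,0)$. It is used except in Stage 1 for large bias. We will always have
\[(d(v)-\tau)_+\le\ell(v)\le d(v),\]
and $\ell(v)$ will rise only when Breaker claims an edge at $v$, and then by at most one.

Just before the load of a vertex with unboxed slots becomes positive, Maker puts its slots together into an empty \emph{box}. A shifted slot stays in its box, if it has one, unless it arrives at a vertex holding another slot, in which case it leaves the box.

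Every shift is made using Lemma~\ref{shift}. The set $Y$ consists of the vertices holding boxed slots, the sources of earlier shifts in the current stage, and, in Stage 2, a set $W$ of size $O(b)$. Hence \emph{each vertex is the source of at most two shifts in each stage}. An unboxed slot will only be shifted to a vertex of load zero. It follows that every slot of positive load is boxed, and that different boxes occupy different vertices.

A box whose slots have loads $\ell_1\ge\ell_2$ has \emph{danger}
\[D=\max(0,\ \ell_1-36b,\ \ell_2-30b),\]
where terms for missing slots are omitted. A turn is \emph{urgent} if some box has danger at least $6b$ after Breaker's move. In a non-urgent turn all slots have load below $42b$.

In an urgent turn, Maker \emph{relieves} a box of maximum danger by joining or shifting a slot of maximum load $\ell_1$ in it. Note that $\ell_1\ge36b$. If she shifts this slot from $v$, its new load $\ell'$ satisfies
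\begin{equation}\label{drop}
\ell'\le\ell_1-12b.
\end{equation}
Indeed, $\ell'\le20b$ if $d(v)\le n/2$, and otherwise $\ell_1\ge n/4$ and $\ell'\le n/10$. The new danger is at most $\max(0,\ell_2-36b,\ell'-30b)$, with the last term omitted if the slot has left the box. So relieving a box lowers its danger by at least $6b$, and it raises no other danger.

Maker plays \emph{safely} if she relieves a box in every urgent turn, raises no danger in the other turns, has $O(b)$ nonempty boxes at all times, and makes $O(b)$ shifts in total. Part (a) of the next lemma adapts the averaging argument of~\cite{GS09}.

\begin{lemma}\label{boxes}
Suppose that Maker relieves a box in every urgent turn and raises no danger in the other turns, and that at most $m$ boxes are nonempty at any time, where $m\ge b$.
\begin{enumerate}
\item[(a)] No danger ever exceeds $b\ln b+2b\ln(m/b)+13b$.
\item[(b)] For $y\ge0$, in any $R$ consecutive turns she relieves a box of danger at least $y$ at most $(20m+12R)e^{-y/4b}$ times.
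\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$ boxes, which are reused when empty. For a set $A$ of $j$ boxes, let $D(A)$ be the sum of their dangers, and let $e(A)$ count Breaker's edges between vertices occupied by different boxes of $A$. Put $S(A)=D(A)-e(A)$ if $j\le b$, and $S(A)=D(A)$ if $j>b$. Breaker's move raises $S(A)$ by at most $b$ in the first case and $2b$ in the second. Filling an empty box or lowering a load does not raise $S(A)$.

Let $t_i=b/i+6$ for $i\le b$ and $t_i=2b/i$ for $i>b$, and let $s_j=6b+\sum_{i=j+1}^mt_i$. We show by induction that $S(A)\le js_j$ for all $A$ after each turn. After a non-urgent turn this holds because every danger is below $6b$. So suppose Maker relieves the box $a$.

If $a\in A$, her move lowers $D(A)$ by at least $6b$. At most two slots leave their vertices, so it lowers $e(A)$ by at most $4j$. This cancels Breaker's gain.

If $a\notin A$, let $A'=A\cup\{a\}$. Before her move, $D(A)\le\frac j{j+1}D(A')$. For $j\ge b$ this gives $S(A)\le j\big(s_{j+1}+\frac{2b}{j+1}\big)=js_j$ after her move. For $j<b$, we have $e(A')\le e(A)+4j$, so before her move
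\[D(A)\le js_{j+1}+\frac{jb}{j+1}+e(A)+4j.\]
Her move lowers $e(A)$ by at most $2j$, so again $S(A)\le js_j$. This completes the induction. Every danger is therefore at most $s_1+b$, which gives (a).

For (b), let $\Phi$ be the sum of $e^{D/4b}$ over all boxes, and let $D^*$ be the largest danger after Breaker's move. His move raises $\Phi$ by at most $\frac12e^{D^*/4b}$. Relieving a box lowers $\Phi$ by at least $(1-e^{-3/2})e^{D^*/4b}\ge\frac34e^{D^*/4b}$. So an urgent turn lowers $\Phi$ by at least $\frac14e^{D^*/4b}$. Any other turn raises $\Phi$ by less than $3$ and ends with $\Phi\le5m$. Thus $\Phi\le5m$ after every turn, and the sum of $e^{D^*/4b}$ over the urgent turns among $R$ consecutive turns is at most $4(5m+3R)$.
\end{proof}

As long as Maker has played safely, (a) shows that each vertex $v$ holding a slot has $d(v)\le\tau+b\ln b+O(b)$. This is at most $b\ln n+O(b)$ for large bias and at most $n/3$ for small bias. Hence $n-1-d(v)\ge(C-O(1))b$. She will shift a slot at $v$ only when $O(b)$ vertices $x$ with $vx$ available have $d_F(x)<r$. So, if $C$ is large enough, Lemma~\ref{shift} always applies.

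Accordingly, in what follows we bound the numbers of boxes, shifts and turns on the assumption that all shifts called for so far were possible. The bounds do not depend on $C$, so the next shift is possible too.

Throughout Stage 1, Maker relieves a box by a join whenever the slot in question has a compatible slot. So when she shifts from $v$, at most one vertex $x$ with $vx$ available holds a slot, namely the other end of the path containing $v$.

\subsection{The Stage 1 algorithm for large bias}

Each slot is \emph{asleep} or \emph{awake}. Initially all are asleep, and a slot that is shifted becomes awake. Let $\sigma(v)$ be the number of sleeping slots at $v$. A vertex with $\sigma(v)>0$ is \emph{quiet} if $d(v)<\tau$ and \emph{capped} otherwise. A vertex that stops being quiet is never quiet again.

Maker processes Breaker's edges one at a time. An edge gives a \emph{tick} to each end that was quiet just before it, and adds one to the load of each end that was not. If $t(v)$ is the number of ticks at $v$, then $t(v)\le\tau$ and $d(v)=t(v)+\ell(v)$. Let $\Gamma$ be the graph of those edges that gave two ticks. Every other edge of Breaker is counted in the load of one of its ends.

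The \emph{weight} of $v$ is $w(v)=2^{\sigma(v)-1}e^{t(v)/2b}$ if $\sigma(v)>0$, and $0$ otherwise. Let $p=\frac1{2b}$. After each tick, at $v$ say, Maker rolls a die with three outcomes:
\begin{itemize}
\item with probability $p$ she wakes a sleeping slot at $v$, if there is one;
\item with probability $p$ she wakes a sleeping slot at a vertex of maximum weight, if there is one;
\item otherwise she does nothing.
\end{itemize}

Let $K\ge500$ be a large constant. Stage 1 ends when Maker is to move and at most $Kb$ vertices are quiet. Until then she follows the first rule that applies.
\begin{enumerate}
\item If the turn is urgent, she relieves a box.
\item If two awake slots are compatible, she joins them.
\item She joins two compatible slots at quiet vertices.
\end{enumerate}

\begin{lemma}\label{dice}
With probability $1-o(1)$, the following hold throughout Stage 1.
\begin{enumerate}
\item[(i)] In any interval containing $N$ ticks, the dice wake at most $N/b+b$ slots.
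\item[(ii)] At most $32b$ vertices are capped at any time.
\item[(iii)] Every vertex set $S$ spans at most $21b|S|$ edges of $\Gamma$.
\item[(iv)] For every vertex set $T$ of size $k\ge500b$, only $O(be^{-k/48b}+\ln n)$ vertices outside $T$ have at least $k/3$ neighbours in $T$ in the graph $\Gamma$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{stage1} for large bias}

Assume (i)--(iv). All of Breaker's edges between quiet vertices lie in $\Gamma$, so by (iii) Rule 3 can always be carried out.

We first bound the number of boxes. Let $\Psi$ be the number of awake slots plus $\frac1{2b}$ times the sum of the loads of all slots. Each of the $2b$ ends of Breaker's edges in a turn either gives a tick or raises $\Psi$ by at most $1/b$. So by (i), his moves in any $R$ consecutive turns raise $\Psi$ by at most $2R+b$. Rule 2 lowers $\Psi$ by at least $2$. So does Rule 1, by \eqref{drop} and the bound $\ell_1\ge36b$. Rule 3 does not raise $\Psi$.

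Suppose Rule 3 is used, and let $S$ be the set of vertices holding an awake slot. Their loads are below $42b$, and Breaker owns the edge between any two of them that lie in different components of $F$. By (iii),
\[\binom{|S|}2-\frac{|S|}2\le21b|S|+42b|S|,\]
so $|S|=O(b)$. A slot of positive load lies in $S$ or at a capped vertex, so (ii) gives $\Psi=O(b)$ in this turn. Counting from the last use of Rule 3, or from the start, we conclude that $\Psi=O(b)$ at all times.

Hence there are always $O(b)$ awake slots. A boxed slot is awake or lies at a capped vertex, so there are $O(b)$ nonempty boxes. These bounds do not depend on $K$. They also show that if at most $k$ vertices are quiet, then there are at most $2k+O(b)$ slots. In particular, $O(b)$ slots remain at the end of the stage.

It remains to count the shifts. For $k=2^iKb$ with $i\ge0$, consider the turns in which the number of quiet vertices at Maker's move lies in $(k,2k]$. These turns are consecutive. They contain $O(k)$ joins and some number $N$ of shifts. Let $T$ be a set of $k$ vertices that are still quiet at the last of these moves.

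The source $v$ of one of these shifts has positive load, so $v\notin T$. Breaker owns at least $k-1$ edges from $v$ to $T$, and each of them lies in $\Gamma$ or is counted in $\ell(v)$. So either $\ell(v)\ge k/2$, or $v$ has at least $k/3$ neighbours in $T$ in $\Gamma$. In the first case the relieved box has danger at least $k/2-36b$, and Lemma~\ref{boxes}(b) applies. In the second case (iv) applies, and each vertex is a source at most twice. Therefore
\[N\le O\big((k+N)e^{-k/8b}\big)+O\big(be^{-k/48b}+\ln n\big).\]
For large $K$ the coefficient of $N$ on the right is at most $\frac12$, and so $N=O(ke^{-k/48b}+\ln n)$. Summing over $i$ gives $O(b+\ln^2n)=O(b)$ shifts. Every other move is a join, and there are at most $rn/2$ joins. \qed

\subsection{Proof of Lemma \ref{dice}}

There are at most $4nb$ ticks. The number of dice that call for a waking, minus $2p$ times the number of ticks, is a martingale of variance at most $4n$. By Doob's maximal inequality, with probability $1-o(1)$ it never exceeds $n^{0.6}$ in absolute value. This gives (i).

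\medskip
\noindent\emph{Proof of (ii).} Let $\eta=1/\ln n$ and $z_i=(1-\eta)^{-i}$. Choose $i^*$ with $\frac14\sqrt{n/b}\le z_{i^*}\le\frac12\sqrt{n/b}$, so that $i^*=O(\ln n\ln\ln n)$. For $0\le i\le i^*$ put
\[I_i=\sum_v(w(v)-z_i)_+ .\]
All weights are at most $4\ln n$. So the changes in $I_i$ caused by the dice, minus their conditional expectations, form a martingale of variance $O(n\ln^2n)$. By Doob's inequality, with probability $1-o(1)$ none of these $i^*+1$ martingales ever exceeds $n^{0.6}$ in absolute value. Assume this.

Regard a tick and its die as one step. Let $w$ be the weight of the ticked vertex and $w^*$ the maximum weight, both measured after the tick and before the die. We claim that if $w^*\ge2z_i$, then the expected change of $I_i$ in the step is at most $0$. This is clear if $w\le z_i$. Otherwise the tick raises $I_i$ by at most $pw$. Waking a slot at least halves the weight of its vertex, so the expected change is at most
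\[pw-p\min\Big(w-z_i,\frac w2\Big)-\frac{pw^*}2=p\Big(\max\Big(z_i,\frac w2\Big)-\frac{w^*}2\Big)\le0 .\]

Maker's own moves never raise a weight. Consequently, at any moment between steps, $I_i$ exceeds by at most $2n^{0.6}$ its value at the last such moment when all weights were at most $2z_i$. There is such a moment, since the initial weights are at most $2$. At that moment $I_0\le n$ if $i=0$. If $i\ge1$, then $I_i\le I_{i-1}/(1+\eta)$, because
\[\frac{w-z_i}{w-z_{i-1}}\le\frac{z_i}{2z_i-z_{i-1}}=\frac1{1+\eta}\qquad\text{for }z_i<w\le2z_i .\]
By induction on $i$, we always have $I_i\le n(1+\eta)^{-i}+2(i+1)n^{0.6}$.

Write $z=z_{i^*}$. Since $(1+\eta)^{-i^*}=z^{-1}(1-\eta^2)^{-i^*}=(1+o(1))/z$, we get $I_{i^*}\le2n/z$. A capped vertex has $t(v)=\tau$, so its weight is at least $\sqrt{n/b}\ge2z$. Hence at most $2n/z^2\le32b$ vertices are capped.

\medskip
\noindent\emph{Proof of (iii) and (iv).} Give each vertex an infinite sequence of independent dice in advance, and use the $i$th die of $v$ for its $i$th tick. Let $\xi(v)$ be the position of the second die in this sequence that calls for waking a slot at $v$ itself. Then $v$ receives at most $\xi(v)$ ticks. If the edge $e$ gives $v$ its $i$th tick, put $\rho_v(e)=\xi(v)-i$. For fixed $v$, these numbers are distinct and nonnegative.

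Fix $v$ and an integer $s$ with $|s|\le n$. Let $X_{v,s}$ count the edges $uv\in\Gamma$ with $\rho_u(uv)\ge\rho_v(uv)+s$. Expose all the dice of $v$ at the outset, and all the remaining dice of $u$ when an edge $uv$ enters $\Gamma$. Until then, only the dice already used at $u$ have been exposed. So, given everything exposed earlier, the probability that $\rho_u(uv)\ge y$, where $y\ge0$, is at most
\[\Pr\big(\mathrm{Bin}(y,p)\le1\big)\le2(1-p/2)^y\le2e^{-y/4b}.\]
Thus $X_{v,s}$ is a sum of indicators whose conditional expectations add up to at most
\[\mu_s=\sum_{y\ge s}\min(1,2e^{-y/4b}).\]
It follows that $\mathbb E\,2^{X_{v,s}}\le e^{\mu_s}$. By Markov's inequality and a union bound, with probability $1-o(1)$ we have $X_{v,s}\le2\mu_s+10\ln n$ for all $v$ and $s$. For $s\ge0$ this gives
\[X_{v,s}\le20be^{-s/4b}+10\ln n\qquad\text{and}\qquad X_{v,-s}\le2s+21b .\]

Every edge $uv\in\Gamma$ is counted by $X_{v,-s}$ or by $X_{u,s}$. Taking $s=0$ gives (iii). For (iv), let $S$ be the set of vertices in question and take $s=\lfloor k/12\rfloor$. Then
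\[|S|\,\frac k3\le|S|\Big(\frac k6+21b\Big)+k\big(20be^{-s/4b}+10\ln n\big),\]
and (iv) follows because $k/6-21b\ge k/10$. \qed

\subsection{Proof of Lemma \ref{stage1} for small bias}

Here loads are normal. At most $16b$ vertices ever have positive load, and no slot is shifted to a vertex that has positive load. So at most $16b$ boxes are used, and there are at most $32b$ urgent turns. In these turns Maker relieves a box.

She also keeps a \emph{pool}, which initially contains all the slots. A slot that is joined or shifted leaves the pool. Let $G$ be the graph on the pool in which two slots are adjacent if Breaker claimed the edge between their vertices in a non-urgent turn. When a slot leaves the pool in an urgent turn, we replace it in $G$ by an isolated dummy vertex. There are at most $64b$ dummies. Let $k=|V(G)|$, and let $M$ be the sum of the squares of the degrees in $G$. The stage ends when $k\le200b$.

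In a non-urgent turn, Maker finds a slot of the pool whose deletion from $G$ would lower $M$ the most, say by $g$. If possible she joins it to another slot of the pool. Otherwise she \emph{discards} it from the pool and passes. It suffices to show that there are $O(b)$ discards, since this bounds both the number of turns without a join and the number of slots left at the end.

Consider a non-urgent turn. Let $M$, $M'$ and $M''$ be the values at its start, after Breaker's move, and at its end. After his move, deleting a vertex $a$ of $G$ would lower $M'$ by
\[\deg(a)^2+\sum_{a'\sim a}(2\deg(a')-1).\]
So all degrees are at most $\sqrt g$. Averaging over $a$ gives $g\ge3M/k-\sqrt g$. Breaker's move adds at most $4b$ edges to $G$, so $M'\le M+16b\sqrt g$. Therefore
\begin{equation}\label{moment}
M''\le M+16b\sqrt g-\frac56\Big(\frac{3M}k-\sqrt g\Big)-\frac g6\le M\Big(1-\frac5{2k}\Big)+900b^2-\frac g{12}.
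\end{equation}
In such a turn $k$ falls by one or two. An urgent turn leaves $k$ unchanged and does not raise $M$. By induction, \eqref{moment} gives $M\le1800b^2k$ after every turn. Summing \eqref{moment}, we see that for $k_0\ge200b$ the values of $g$ over the turns with $k_0<k\le2k_0$ add up to $O(b^2k_0)$.

A discarded slot is separated by Breaker's edges from at least $k-64b-2\ge k/2$ slots of the pool. If it has degree at least $k/4$ in $G$, then $g\ge k^2/16$. This happens $O(b^2/k_0)$ times with $k_0<k\le2k_0$, and so $O(b)$ times in total. Otherwise at least $k/4\ge50b$ of these separations come from edges claimed in urgent turns. There are at most $32b^2$ such edges, each separating at most four pairs of slots, so this too happens $O(b)$ times. \qed

\subsection{Proof of Lemma \ref{stage2}}\label{s2}

From now on loads are normal; this change raises no load. Let $h=K'b$, where the constant $K'$ is a sufficiently large multiple of $100$. In particular there are at most $h/100$ slots. Put $\alpha=1/100$ and $R=30000h$. We consider only the first $R$ turns of the stage, and show that Maker wins within them.

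\medskip
\noindent\emph{Choosing $W$.} If $r=1$, a \emph{block} is the vertex set of $50$ edges of $F$. If $r=2$, it is a set of $102$ consecutive interior vertices of a path of $F$. There are at least $n/200$ disjoint blocks, and at least $n/400$ of them have $\sum d(v)\le1600b$. Maker takes $h/100$ of these. She lets $W$ be their union, omitting the two end vertices of each block if $r=2$. Thus $|W|=h$.

She deletes from $F$ all edges meeting $W$. This creates $rh$ slots in $W$ and at most $h/50$ outside it, all at vertices of degree at most $1600b\le\tau/2$. Throughout the stage there are at most $3h$ slots, and hence at most $3h$ nonempty boxes. Also, since $K'$ is large, the number of Breaker's edges meeting $W$ never exceeds
\begin{equation}\label{few}
16bh+bR\le2bR\le(\alpha h)^2/2 .
\end{equation}

\medskip
\noindent\emph{Urgent turns.} In this stage Maker always relieves a box by a shift. Call a vertex \emph{busy} if its degree rises by at least $\tau/2$ during the stage. There are at most $4bR/\tau=o(h)$ busy vertices. Call a shift \emph{special} if its source is busy or if it is the first shift of its slot in this stage. There are at most $3h+o(h)$ special shifts.

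Slots are shifted only to vertices of degree at most $n/10$, so every shift from a source of degree above $n/2$ is special. Now consider an urgent shift that is not special. Its source has degree above $\tau$, and so had degree above $\tau/2>20b$ when the slot arrived. By Lemma~\ref{shift}, the previous shift of this slot had a source of degree above $n/2$, and so was special. Hence there are at most $7h$ urgent turns.

In the other turns Maker carries out the following three steps.

\medskip
\noindent\emph{Step 1: building an expander.} In each of $2h/\alpha^2=20000h$ turns, Maker picks a uniformly random pair in $W$ and claims it if it is available. These edges are not added to $F$. Fix two disjoint sets of $\alpha h$ vertices of $W$. By \eqref{few}, each trial gives her an edge between them with conditional probability at least $\alpha^2$. So with probability at least $1-3^he^{-2h}\ge\frac12$, her graph $H$ on $W$ has an edge between every two such sets. Assume this.

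Any vertex of $W$ that has been the source of a shift is busy. So the remaining vertices of $W$ can be split into sets $Q_0$ and $Z_0$, each of size at least $0.49h$. For $S\subseteq W$, let $N(S)$ be the set of vertices outside $S$ with an $H$-neighbour in $S$. Following a standard argument, let $U$ be a largest subset of $Q_0\cup Z_0$ with
\[|U|\le2\alpha h\qquad\text{and}\qquad|N(U)\cap Q_0|\le2|U|.\]
If $|U|\ge\alpha h$, then $|N(U)\cap Q_0|\ge0.49h-3\alpha h>2|U|$, a contradiction. So $|U|<\alpha h$. Put $Q=Q_0\setminus U$ and $Z=Z_0\setminus U$. By the maximality of $U$,
\begin{equation}\label{expand}
|N(S)\cap Q|>2|S|\quad\text{for all nonempty }S\subseteq Q\cup Z\text{ with }|S|\le\alpha h .
\end{equation}
The vertices of $Q\cup Z$ are isolated in $F$, and they will stay so. Maker now \emph{retires} their slots, that is, she removes them from their boxes and ignores them from then on.

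\medskip
\noindent\emph{Step 2: attaching the slots.} At most $h/10$ slots remain, while $|Z|\ge0.48h$. In each turn Maker takes a remaining slot, at $v$ say. If possible she claims an edge from $v$ to a vertex of $Z$ not yet used in this step, and retires the slot. This edge is not added to $F$.

Otherwise she shifts the slot. The turn is not urgent, so $d(v)\le\tau+42b\le n/2$. The slot therefore arrives at a vertex of degree at most $20b$ and load zero, and no danger rises. In this case Breaker owns at least $h/3$ edges from $v$ to $Z$. By \eqref{few}, this is true of at most $6bR/h\le h/2$ vertices $v$, and each is a source at most twice. So the step takes at most $2h$ turns. After it there are no more urgent turns.

If $r=1$, let $W'$ consist of $Q$ and the unused vertices of $Z$, and let $J=\emptyset$. Maker owns a perfect matching of the vertices outside $W'$, so $|W'|$ is even.

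If $r=2$, let $W'=Q\cup Z$. Each path of $F$ outside $W'$ has its two slots attached to distinct vertices $z,z'\in Z$, and we represent it by a virtual edge $zz'$. These virtual edges form a matching $J$ on $Z$.

In either case, let $H'$ consist of Maker's current graph on $W'$ together with $J$. She wins once $H'$ has a Hamilton cycle containing $J$. By \eqref{expand}, every component of $H[W']$ has more than $\alpha h$ vertices, so $H[W']$ is connected.

\medskip
\noindent\emph{Step 3: closing a cycle.} Call a path or cycle in $H'$ \emph{valid} if it contains every edge of $J$ that meets it. Let $P$ be a longest valid path, and fix one of its ends $u$.

Consider a valid path on $V(P)$ from $u$ to a vertex $w$, and let $x\in Q$ be an $H$-neighbour of $w$. No edge of $J$ meets $x$, so $x$ lies on the path, as otherwise we could extend it. Let $x^+$ be the vertex following $x$. Replacing $xx^+$ by $wx$ gives a valid path from $u$ to $x^+$. Let $S$ be the set of ends, other than $u$, of the paths obtained from $P$ by zero or more such rotations.

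We claim that each $x\in N(S)\cap Q$ is adjacent on $P$ to a vertex of $S$. Suppose not. A rotation deletes an edge with one end in $S$, so no rotation changes the edges at $x$. Take one of our paths that ends in an $H$-neighbour of $x$. Rotating it at $x$ puts a neighbour of $x$ on $P$ into $S$, a contradiction.

Hence $|N(S)\cap Q|\le2|S|$, and \eqref{expand} gives $|S|>\alpha h$. Repeating the argument with each vertex of $S$ as the fixed end, we find more than $(\alpha h)^2/2$ pairs that are the ends of a valid path on $V(P)$. By \eqref{few} one of these pairs is available. Maker claims it and obtains a valid cycle on $V(P)$.

If $V(P)=W'$, she has won. Otherwise $H[W']$ has an edge $xy$ with $x$ on the cycle and $y$ off it. Delete an edge of the cycle at $x$ that is not in $J$, then add $xy$ and the edge of $J$ at $y$, if there is one. The result is a longer valid path. So she wins after at most $h$ such turns.

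The stage lasts at most $7h+20000h+2h+h<R$ turns, and so it contains $O(b)$ shifts. \qed

\subsection{Proof of Theorem \ref{breaker}}

As in~\cite{CE78}, Breaker builds a clique that Maker has not touched and then plays a box game on it. The gain comes from building the clique in a way that also raises the degrees of its vertices.

By monotonicity we may assume $b=(1+o(1))n/\ln n$. Let $q=\lceil\ln^3n\rceil$, and colour the edges of $K_n$ independently and uniformly with $q$ colours. Write $d_i(v,U)$ for the number of edges of colour $i$ from $v$ to $U$. By Hoeffding's inequality and a union bound over $q3^n$ choices, there is a colouring such that
\[\Big|\sum_{v\in S}d_i(v,U)-\frac{|S|(|U|-1)}q\Big|\le n^{1.6}\qquad\text{for all $i$ and all }S\subseteq U .\]
Thus $U$ spans at most $|U|^2/2q+n^{1.6}$ edges of colour $i$. Also, all but at most $n^{0.9}$ vertices $v\in U$ satisfy $d_i(v,U)\ge|U|/q-n^{0.9}$.

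Let $U_0=V(K_n)$. For $i=1,\dots,q$ in order, Breaker claims all the edges of colour $i$ in $U_{i-1}$ that Maker does not take first. He then lets $U_i$ be the set of $v\in U_{i-1}$ that Maker has not touched and that satisfy $d_i(v,U_{i-1})\ge|U_{i-1}|/q-n^{0.9}$. Write $k_i=|U_i|$. Maker touches at most two vertices per turn, so
\[k_{i-1}-k_i\le\frac{k_{i-1}^2}{qb}+2n^{0.9}.\]
As long as $k_{i-1}\ge b/2$, this gives $k_i=(1-O(\ln^{-2}n))k_{i-1}$ and $\frac1{k_i}-\frac1{k_{i-1}}\le\frac{1+o(1)}{qb}$. By induction, $k_i\ge b/2$ for all $i\le q$. Moreover,
\[b\ln\frac{k_{i-1}}{k_i}\le\frac{b(k_{i-1}-k_i)}{k_i}\le\big(1+O(\ln^{-2}n)\big)\Big(\frac{k_{i-1}}q+4n^{0.9}\Big).\]
Put $k=k_q$. Summing over $i$, we find that every $v\in U_q$ has
\[d(v)\ge\sum_{i=1}^q\Big(\frac{k_{i-1}}q-n^{0.9}\Big)\ge b\ln\frac nk-o(b).\]

All colours have been used, so $U_q$ is a clique in Breaker's graph. Each further move of Maker therefore touches at most one vertex of $U_q$. From now on Breaker claims edges at the surviving vertices of $U_q$, keeping the numbers of new edges at these vertices within one of each other. After each of Maker's moves he drops one survivor, choosing the one she touched if there is one. If a survivor runs out of unclaimed edges, he has won.

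With $j$ survivors, his move raises their average number of new edges by $b/j$. Dropping one survivor lowers this average by at most $1/(j-1)$. So after he has moved with a single survivor, it has at least
\[(b-1)\sum_{j=1}^k\frac1j=b(\ln k+\gamma)-o(b)\]
new edges. The number of unclaimed edges at it is then at most
\[n-b(\ln n+\gamma)+o(b)\le(r-1-\epsilon+o(1))b .\]
If $r=1$ this is negative, so he has already isolated a vertex. If $r=2$, Maker claims at most one of these edges and Breaker claims the rest. \qed

\end{document}
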